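# UNIVERSALITY OF RATIONAL GLOBAL REPRESENTATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine which rigid tensor triangulated categories occur inside Verdier quotients of $\mathrm D(\mathcal G)^c$, the compact derived global representations of all finite groups over $\mathbb Q$, or equivalently the compact rational global spectra. We prove that every countable rigid rational tensor triangulated category embeds fully faithfully into such a quotient, up to direct summands. This includes perfect complexes on varieties over number fields and rational geometric motives. We deduce that every countable rational $E_\infty$-ring is the endomorphism ring of the unit in a quotient, and that the Balmer spectrum of global representations depends on the coefficient field.

## 1. Introduction

The tensor triangular geometry of the derived category $\mathrm D(\mathcal U)$ of global representations is known for several infinite families $\mathcal U$ of finite groups. Barrero, Barthel, Pol, Strickland and Williamson [BBP+25b] computed the Balmer spectrum for elementary abelian $p$-groups and for many families of bounded rank. Xu [Xu26] classified the localizing ideals and proved the telescope conjecture for cyclic $p$-groups, elementary abelian $p$-groups, and cyclic groups of prime order. These answers are expressed through the groups of the family and their limits, and none of them involves the coefficient field.

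In this paper we treat the family $\mathcal G$ of all finite groups, for which $\mathrm D(\mathcal G)$ is the category of rational global spectra [BBP+25b, Theorem D]. This category is far from rigid: its only dualizable objects are finite sums of shifts of the unit [BBP+25a]. Nevertheless, Theorem 6.2 shows that its quotients contain all of countable rigid rational tensor triangular geometry. We write $(-)^\natural$ for idempotent completion.

**Theorem 1.1.** *Let $\mathcal C$ be a countable rigid rational tt-category. There is a thick ideal $\mathcal I\subseteq\mathrm D(\mathcal G)^c$ such that $(\mathrm D(\mathcal G)^c/\mathcal I)^\natural$ is rigid and contains $\mathcal C$ as a full tt-subcategory.*

Every quotient of $\mathrm D(\mathcal G)^c$ is countable and rational, so these two hypotheses are necessary. The theorem applies to perfect complexes on any variety over a countable field of characteristic zero, to Voevodsky's rational geometric motives over such a field, and to finite rational $G$-spectra for any compact Lie group $G$. By Corollary 6.3, the classification problem for each of these categories is part of the one for $\mathcal G$.

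**Theorem 1.2.** *In Theorem 1.1, the poset of thick ideals of $\mathcal C$ embeds into that of $\mathrm D(\mathcal G)^c$, and the space of primes containing $\mathcal I$ maps onto $\mathrm{Spc}(\mathcal C)$. Moreover, every rational $E_\infty$-ring with countable homotopy groups is the endomorphism ring of the unit in a quotient of $\mathrm D(\mathcal G)^c$.*

Corollary 6.4 shows that no description of the spectrum can use group theory alone.

**Theorem 1.3.** *For every field $k$ of characteristic zero, a subspace of $\mathrm{Spc}(\mathrm D(\mathcal G;k)^c)$ maps onto $\mathbb A^1_k$. In particular, the homeomorphism type of this spectrum depends on $k$.*

Phenomena from commutative algebra can also be imported into $\mathrm D(\mathcal G)$. Corollary 6.5 illustrates this with the telescope conjecture, about which [Xu26, Question 5.7] asks.

The proof views étale algebras in a rigid additive category $\mathcal A$ as finite sets. Section 3 encodes these sets and their partial maps by finite groups. Section 4 enlarges $\mathcal A$, fully faithfully, until every morphism arises by summing along a path of formal length. Section 5 shows that the enlarged category is then a localization of the category of its sets. The obstruction to this lies in the algebraic $K$-theory of the sets, and we remove it by adjoining equivariant families of bijections. Section 6 reduces arbitrary rigid tt-categories to additive ones.

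Theorem 1.1 is analogous to the realization of finitely presented algebras by universal localizations of hereditary algebras [NRS04]. Our enlargements belong to the theory of interpolation categories [Del07, Kno07, HS22]. In particular, Lemma 4.2 is a relative version of the construction from a character on closed diagrams in [Mei21]. We also use Hoffman's quasi-shuffle exponential [Hof00], and the link between cobordisms and Deligne's categories studied in [BHR26]. Enlarging a cycle by a set of bijections is reminiscent of [Gai08].

**Conventions.** Coefficients are $\mathbb Q$ unless a field is named. A *tt-category* is a small stable $\infty$-category with a symmetric monoidal structure that is exact in each variable. It is *rational* if its morphism groups are $\mathbb Q$-vector spaces, *countable* if these groups and the set of isomorphism classes of objects are countable, and *rigid* if all objects are dualizable. Bounded homotopy categories $\mathrm K^b$ carry their usual enhancements, and $\hom$ denotes a mapping spectrum.

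## 2. Preliminaries

This section fixes notation, gives two lemmas on Verdier quotients, and recalls the calculus of étale algebras.

### 2.1. Global representations

**Recollection 2.1.** The morphisms of $\mathcal G$ are conjugacy classes of surjective homomorphisms. For a full subcategory $\mathcal U$, the category $\mathrm D(\mathcal U)$ is the derived category of functors from $\mathcal U^{op}$ to vector spaces, with the pointwise tensor product. The objects $e_G=\mathbb Q[\mathrm{Hom}(-,G)]$ are projective generators. Thus $\mathrm D(\mathcal U)^c$ is the idempotent completion of the bounded homotopy category of finite sums of the $e_G$. The category $\mathrm D(\mathcal G)^c$ is a tt-category [BBP+25b, Propositions 2.2 and 2.4].

### 2.2. Quotient functors

**Definition 2.2.** An exact functor $F:\mathcal T\to\mathcal T'$ is a *quotient functor* if it induces an equivalence $(\mathcal T/\ker F)^\natural\simeq\mathcal T'^\natural$.

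If $F$ is a quotient functor, then an exact functor $F'$ out of $\mathcal T'$ is one if and only if $F'F$ is one.

**Lemma 2.3.** *Let $\Phi:\mathcal P_0\to\mathcal P$ be an essentially surjective additive functor, and let $\Sigma$ be the class of morphisms it inverts. Assume the following.*

*(a) For each $\varphi:\Phi X\to\Phi Y$ there are $s:X'\to X$ in $\Sigma$ and $f:X'\to Y$ with $\varphi\,\Phi(s)=\Phi(f)$.*

*(b) If $\Phi(f)=0$, then $fs=0$ for some $s\in\Sigma$.*

*Then $\mathrm K^b(\Phi)$ is a quotient functor.*

*Proof.* Let $\varphi:\Phi P\to\Phi Q$ be a chain map. We build a complex $P'$ and chain maps $s:P'\to P$ and $f:P'\to Q$ with $s_n\in\Sigma$ and $\Phi(f)=\varphi\,\Phi(s)$. Use ascending induction on the degree, taking $P'_n=0$ when $P_n=0$. Applying (a) to
$$(\Phi(s_{n-1})^{-1}\Phi(d),\ \varphi_n):\Phi P_n\to\Phi(P'_{n-1}\oplus Q_n)$$
gives $s_n$, $d'_n$ and $f_n$. The identities $d'd'=0$, $sd'=ds$ and $fd'=df$ hold after applying $\Phi$. By (b), they hold after replacing $P'_n$.

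Hence the induced conservative functor on the Verdier quotient is full. Suppose it kills $g$, and let $i$ be the map from the target of $g$ to its cone. The image of $i$ has a retraction. Lifting it gives $r$ with $ri$ invertible, so $g=0$. Finally, the image generates $\mathrm K^b(\mathcal P)$. ∎

**Lemma 2.4.** *Let $\mathcal C\subseteq\mathcal C'$ be a full embedding of rigid tt-categories. Let $\mathcal J$ be a thick ideal of $\mathcal C$, generating the thick ideal $\mathcal J'$ of $\mathcal C'$. Then $\mathcal C/\mathcal J\to\mathcal C'/\mathcal J'$ is fully faithful.*

*Proof.* By [BF11], there is a triangle $e\to1\to f$ in $\mathrm{Ind}\,\mathcal C$ with $e\in\mathrm{Loc}\langle\mathcal J\rangle$ and $\mathcal J\otimes f=0$, and $\hom_{\mathcal C/\mathcal J}(x,y)=\hom(x,y\otimes f)$. Its image under the full embedding $\mathrm{Ind}\,\mathcal C\subseteq\mathrm{Ind}\,\mathcal C'$ has the same properties for $\mathcal J'$. ∎

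### 2.3. Sets in a rigid additive category

A *rigid additive category* will mean a countable, idempotent complete, $\mathbb Q$-linear additive symmetric monoidal category in which all objects are dualizable. An *extension* is a fully faithful linear symmetric monoidal functor between two such categories.

**Definition 2.5.** Let $\mathcal A$ be a rigid additive category. An *$\mathcal A$-set* is a commutative Frobenius algebra $(S,m,\eta,\delta,\varepsilon)$ in $\mathcal A$ with $m\delta=1$. A *partial map* $f:S\rightharpoonup T$ is a morphism with $\delta f=(f\otimes f)\delta$. It is a *map* if also $\varepsilon f=\varepsilon$. The ring of *functions* on $S$ is $O(S)=\mathcal A(1,S)$.

Let $\mathcal E$ be the category of $\mathcal A$-sets and partial maps. Let $\mathcal P$ be the additive category of $\mathcal A$-sets whose morphisms are the linear combinations, in $\mathcal A$, of partial maps.

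**Recollection 2.6.** The pairing $\varepsilon m$ makes each $\mathcal A$-set self-dual. We write $f^t$ for transposes and identify $\mathcal A(S,T)$ with $O(S\times T)$. The following facts are standard; see [Car91].

1. The category of $\mathcal A$-sets and maps has finite limits and disjoint, pullback-stable finite coproducts, with $\times=\otimes$ and $\sqcup=\oplus$.
2. The subobjects, or *subsets*, of $S$ are the summands cut out by idempotents of $O(S)$. In particular, diagonals have complements. A partial map is a map on a subset, extended by zero.
3. For a map $f:X\to S$, the morphism $f^t$ pulls back functions and $f$ sums them along fibres. Base change and the projection formula hold.

We call $f\eta_X\in O(S)$ the *size of $X$ over $S$*, and simply the *size* when $S=1$. A subset of $S$ of size $1$ over $S$ equals $S$.

These facts justify computing with elements, finite case distinctions and sums over fibres. We write $[\,\cdot\,]$ for an indicator function. If $S\neq0$, then maps $S\to T$ that pairwise agree nowhere are linearly independent. Indeed, $\varepsilon m(f\otimes g)\delta$ is zero for distinct members $f,g$ and is $\varepsilon$ for $f=g$.

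## 3. Global representations of a family indexed by graphs

In this section we show that $\mathrm K^b(\mathcal P)$ is a quotient of $\mathrm D(\mathcal G)^c$ for every $\mathcal A$. We first find a category of graphs inside $\mathcal G$.

**Construction 3.1.** A *graph* is a finite simple graph whose vertices $v$ have colours $c(v)\in\mathbb N$, with adjacent vertices coloured differently. A morphism is an injection on vertices that preserves colours and sends edges to edges. Call this category $\mathsf{Gr}$.

The groups $\mathrm{Sp}_{2i+6}(2)$, $i\ge0$, are pairwise non-isomorphic simple groups without outer automorphisms. Their natural $\mathbb F_2$-modules are absolutely irreducible. For a vertex $v$ of colour $i$, let $L_v$ be a copy of this group and $N_v$ its natural module. For an edge $e=\{u,v\}$, put $M_e=N_u\otimes N_v$. Define
$$G_\Gamma=M_\Gamma\rtimes L_\Gamma,\qquad M_\Gamma=\bigoplus_eM_e,\qquad L_\Gamma=\prod_vL_v.$$
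A morphism $\Gamma'\to\Gamma$ gives a projection $G_\Gamma\to G_{\Gamma'}$.

**Proposition 3.2.** *This is an equivalence from $\mathsf{Gr}^{op}$ to a full subcategory $\mathcal U\subseteq\mathcal G$ that is closed under quotients.*

*Proof.* Let $N$ be normal in $G_\Gamma$. The $M_e$ are pairwise non-isomorphic irreducible modules, so $N\cap M_\Gamma=\bigoplus_{e\in E'}M_e$ for a set $E'$ of edges. The image of $N$ in $L_\Gamma$ is $\prod_{v\in V'}L_v$ for a set $V'$ of vertices. If $e$ meets $V'$, then $M_e=[N,M_e]\subseteq N$.

Deleting $V'$ and $E'$ therefore leaves a subgraph $\Gamma'$, and $G_\Gamma/(N\cap M_\Gamma)=G_{\Gamma'}\times\prod_{V'}L_v$. The image of $N$ here is perfect and lies in $M_{\Gamma'}\times\prod_{V'}L_v$, so it equals $\prod_{V'}L_v$. Thus $N$ is the kernel of $G_\Gamma\to G_{\Gamma'}$.

It remains to treat an isomorphism $G_\Gamma\to G_{\Gamma'}$. It preserves the solvable radical $M_\Gamma$, and hence gives a colour-preserving bijection of vertices. After relabelling and conjugating, it is the identity on $L_\Gamma$. The edge sets then agree. By absolute irreducibility over $\mathbb F_2$, it is the identity on $M_\Gamma$. So it is given by a class in $H^1(L_\Gamma,M_\Gamma)$. This group vanishes by the Künneth formula, since $N_u^{L_u}=N_v^{L_v}=0$ for each edge $\{u,v\}$. Hence the isomorphism is conjugate to one induced by a graph isomorphism. The latter is determined by its effect on the factors $L_v$. ∎

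**Theorem 3.3.** *For every rigid additive category $\mathcal A$, there is a symmetric monoidal quotient functor $\mathrm D(\mathcal G)^c\to\mathrm K^b(\mathcal P)^\natural$.*

*Proof.* Restriction to $\mathcal U$ is symmetric monoidal. It sends $e_G$ to $e_G$ if $G\in\mathcal U$, and to zero otherwise. It is a quotient functor on compact objects by Lemma 2.3, where $s$ is the inclusion of the summands with $G\in\mathcal U$.

Write $e_\Gamma$ for $e_{G_\Gamma}$, and let $\mathcal P_0$ be the category of finite sums of these objects. We have $e_\Gamma\otimes e_{\Gamma'}=\bigoplus e_{\Gamma''}$, summed over the isomorphism classes of diagrams $\Gamma\to\Gamma''\leftarrow\Gamma'$ that are jointly surjective on vertices and edges. It suffices to find a symmetric monoidal functor $\Phi:\mathcal P_0\to\mathcal P$ satisfying Lemma 2.3.

Suppose we are given $\mathcal A$-sets $V_i$ and subsets $E_{ij}\subseteq V_i\times V_j$ for $i\ne j$, with $E_{ji}$ the transpose of $E_{ij}$. Let $\Phi(\Gamma)\subseteq\prod_vV_{c(v)}$ be defined by two conditions:

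- $x_u\neq x_v$ for distinct vertices of the same colour;
- $(x_u,x_v)\in E_{c(u)c(v)}$ for each edge.

Decomposing according to which coordinates agree gives
$$\Phi(\Gamma)\times\Phi(\Gamma')=\bigsqcup\Phi(\Gamma''),\tag{3.1}$$
with the same index set as above. So $\Phi$ preserves finite products of finite coproducts of representable functors. Its linearization $e_\Gamma\mapsto\Phi(\Gamma)$ is therefore symmetric monoidal.

We choose the data in countably many stages. First give each isomorphism class of $\mathcal A$-sets its own colour. This makes $\Phi$ essentially surjective.

At each later stage, consider every graph $\Gamma$ in the earlier colours and every subset $D\subseteq\Phi(\Gamma)$. Add colours $d$ and $d_v$, for $v\in\Gamma$, with $V_d=V_{d_v}=D$. Let $E_{d,d_v}$ be the diagonal, and let $E_{d_v,c(v)}$ be the graph of the $v$-th coordinate map. All unspecified relations are empty. Form $\Gamma_D$ from $\Gamma$ by adding vertices $d,d_v$ of these colours, and edges $\{d,d_v\}$ and $\{d_v,v\}$. Then $\Phi(\Gamma_D)\to\Phi(\Gamma)$ is the inclusion of $D$. Only countably many colours are used.

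To check (a) and (b), we may take the source to be $e_\Gamma$. A morphism $\varphi$ as in (a) involves finitely many partial maps $p_j:\Phi(\Gamma)\rightharpoonup\Phi(\Gamma_j)$. Decompose $\Phi(\Gamma)$ into subsets $D$ on which each $p_j$ is total or empty, and for which the monomorphism
$$D\to\Phi(\Gamma)\times\prod_{p_j\text{ total on }D}\Phi(\Gamma_j)$$
lands in one summand $\Phi(\Gamma'')$ given by (3.1). Then $D=\Phi(\Gamma''_D)$. The inclusion of $D$ and the total maps $p_j|_D$ are induced by graph morphisms. Thus $s:\bigoplus_De_{\Gamma''_D}\to e_\Gamma$ proves (a).

Distinct graph morphisms $\Gamma'\to\Gamma$ induce maps $\Phi(\Gamma)\to\Phi(\Gamma')$ that agree nowhere. So if $\Phi$ kills a nonzero morphism out of $e_\Gamma$, then $\Phi(\Gamma)=0$. In that case $s:0\to e_\Gamma$ proves (b). ∎

## 4. Saturated categories

The goal of this section is to enlarge a rigid additive category, without changing its morphisms, until it has the following properties.

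**Definition 4.1.** A rigid additive category $\mathcal A$ is *saturated* if the following hold.

**(S0)** Every object is a direct summand of an $\mathcal A$-set.

**(S1)** For each $\mathcal A$-set $S$ and each $\varphi\in O(S)$, there are an $\mathcal A$-set $W$, a map $w:1\to W$, and partial maps $s:W\rightharpoonup W$ and $p:W\rightharpoonup S$, such that $1-s$ is invertible, $(1-s)\eta_W=w$ and $p\eta_W=\varphi$.

**(S2)** Let $X,X'$ both have size $-1$ over $S$, and let $G=\mathrm{Aut}_S(X)$ act trivially on $X'$. Then there are an $\mathcal A$-set $Z$ of size $1$ with a $G$-action, and an equivariant isomorphism $Z\times X\cong Z\times X'$ over $S$.

In (S1), the domain of $p$ has size $\varphi$ over $S$. So every function occurs as a size.

**Lemma 4.2.** *Let $\Omega$ be a countable $\mathbb Q$-linear symmetric monoidal category whose objects are the tensor powers of a commutative Frobenius algebra $W$ with $m\delta=1$. Put $\mathcal F_r=\Omega(W^{\otimes r},1)$. Let $c\in\mathcal A$, and let $\chi_r:\mathcal F_r\to\mathcal A(c^{\otimes r},1)$ be linear maps that commute with permutations and satisfy*
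$$\chi_0(1)=1,\qquad\chi_{r+r'}(F\otimes F')=\chi_r(F)\otimes\chi_{r'}(F').$$
*Then there are an extension $\mathcal A\subseteq\mathcal A'$, a linear symmetric monoidal functor $\Omega\to\mathcal A'$ and a morphism $a:c\to W$ such that:*

1. *$Fa^{\otimes r}=\chi_r(F)$ for $F\in\mathcal F_r$;*
2. *a morphism $f:x\to W$ with $x\in\mathcal A$ vanishes if $F(a^{\otimes r}\otimes f)=0$ for all $r$ and all $F\in\mathcal F_{r+1}$.*

*Proof.* Let $\mathcal D$ be the category of free modules over $\mathrm{Sym}(c\boxtimes W)$ on the objects of $\mathcal A\boxtimes\Omega$. It is rigid and countable, and it has a tautological morphism $a:c\to W$. Explicitly,
$$\mathcal D(x\otimes W^{\otimes n},\,y\otimes W^{\otimes n'})=\bigoplus_{r\ge0}\big(\mathcal A(x,y\otimes c^{\otimes r})\otimes\Omega(W^{\otimes(r+n)},W^{\otimes n'})\big)_{\Sigma_r},$$
where $g\otimes F$ represents $(1_y\otimes F(a^{\otimes r}\otimes1))(g\otimes1)$. Let $\mathcal D_0$ be the full subcategory on the objects of $\mathcal A$. By the hypotheses, $g\otimes F\mapsto(1\otimes\chi_r(F))g$ defines a symmetric monoidal retraction $\pi:\mathcal D_0\to\mathcal A$.

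For $f:X\to Y$ in $\mathcal D$, let $f^\flat:1\to X^\vee\otimes Y$ be its adjoint. Call $f$ *negligible* if $\pi(\gamma(1_x\otimes f^\flat))=0$ for all $x,y\in\mathcal A$ and all $\gamma:x\otimes X^\vee\otimes Y\to y$. Composing or tensoring $f$ with another morphism postcomposes $f^\flat$ with a morphism. Hence the negligible morphisms form a tensor ideal. A morphism of $\mathcal D_0$ is negligible exactly when $\pi$ kills it.

Let $\mathcal A'$ be the additive and idempotent completion of the quotient by this ideal. Then $\mathcal A\to\mathcal A'$ is fully faithful and (1) holds. For $f$ as in (2), the displayed formula expresses each $\gamma(1\otimes f^\flat)$ as a sum of morphisms $F(a^{\otimes r}\otimes f)$, tensored and composed with morphisms of $\mathcal A$. This proves (2). ∎

**Lemma 4.3.** *Let $A$ be a non-unital commutative algebra in $\mathcal A$, and let $\mu:A\to1$ be any morphism. Some extension contains a set $W$, a map $w:1\to W$, a partial map $s:W\rightharpoonup W$ and a multiplicative morphism $a:A\to W$, such that $1-s$ is invertible, $(1-s)\eta=w$ and $\varepsilon a=\mu$.*

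*Proof.* Consider rational-valued functions of $N\ge0$ and $x_1,\dots,x_r\in\{0,\dots,N\}$. Let $\mathcal F_r$ be the algebra generated by $N$, the $x_i$, and the indicators $[u-v\le b]$ with $u,v\in\{0,N,x_1,\dots,x_r\}$ and $b\in\mathbb Z$.

Summation over $x_r$ takes $\mathcal F_r$ to $\mathcal F_{r-1}$. Indeed, a product of indicators imposes finitely many lower and upper bounds on $x_r$. Distinguish cases according to the first largest lower bound, the first smallest upper bound, and whether the resulting interval is empty. These cases are described by indicators of the same kind. In each case, the sum of a polynomial over the interval is a polynomial in the remaining variables and $N$.

Matrix multiplication therefore defines a category $\Omega$ with $\Omega(W^{\otimes n},W^{\otimes n'})=\mathcal F_{n+n'}$, in which $W$ is the family of finite sets $\{0,\dots,N\}$. Let $w=0$, and let $s(x)=x+1$ for $x<N$. Then $1-s$ has inverse $[y\ge x]$, and $(1-s)\eta=w$.

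Let $\sigma:\{1,\dots,r\}\to\{1,\dots,n\}$ be a surjection. Substitute $x_i=y_{\sigma(i)}$ in $F\in\mathcal F_r$. When all gaps in $0<y_1<\dots<y_n<N$ are large, $F$ is a polynomial in $y$ and $N$. Let $F_\sigma$ be its constant term. The map $F\mapsto F_\sigma$ is a ring homomorphism. Moreover, $F_\sigma$ depends only on the weak ordering that $\sigma$ induces on the variables occurring in $F$.

Let $m_\sigma:A^{\otimes r}\to A^{\otimes n}$ multiply along the fibres of $\sigma$, and let $m^{(i)}$ be the $i$-fold product. Put $\zeta_0=1$ and
$$\zeta_n=\sum_{n=i_1+\dots+i_l}\frac1{l!}\bigotimes_{j=1}^l\frac{(-1)^{i_j-1}}{i_j}\,\mu m^{(i_j)}:A^{\otimes n}\to1,$$
where all $i_j\geq1$. We have the quasi-shuffle identity (cf. [Hof00])
$$\zeta_n\otimes\zeta_{n'}=\sum_\rho\zeta_l\,m_\rho.\tag{4.1}$$
Here $\rho$ runs over the surjections $\{1,\dots,n\}\sqcup\{1,\dots,n'\}\to\{1,\dots,l\}$ that are strictly increasing on each part.

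To check (4.1), note that both sides are universal rational combinations of morphisms $\bigotimes_B\mu m^{(|B|)}$ indexed by set partitions. So it suffices to treat ordinary algebras. Take $g=\sum a_iu_i$ and $h=\sum b_jv_j$ with formal noncommuting variables, except that each $u_i$ commutes with each $v_j$. The series $\zeta(g)=\sum_n\zeta_n(g^{\otimes n})$ equals $\exp(\mu\log(1+g))$. Hence $\zeta(g)\zeta(h)=\zeta(g+h+gh)$. The coefficient of $u_1\cdots u_nv_1\cdots v_{n'}$ gives (4.1).

Now define
$$\chi_r(F)=\sum_\sigma F_\sigma\,\zeta_n m_\sigma.$$
These maps commute with permutations. A weak ordering of $r+r'$ variables amounts to weak orderings of the two groups of variables together with a quasi-shuffle $\rho$. So (4.1) gives multiplicativity. Apply Lemma 4.2 with $c=A$. Then $\varepsilon a=\chi_1(1)=\mu$.

Finally, let $F\in\mathcal F_{r+1}$ and put $F'=F\cdot[x_{r+1}=x_{r+2}]$. Only surjections identifying the last two variables contribute to $\chi_{r+2}(F')$. Thus $\chi_{r+2}(F')=\chi_{r+1}(F)(1\otimes m_A)$. By Lemma 4.2(2), $m_W(a\otimes a)=am_A$. ∎

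**Lemma 4.4.** *Given $X,X'$ as in (S2), the required $Z$ exists in an extension of $\mathcal A$.*

*Proof.* The group $G$ is countable. A *labelled partition* $\lambda$ consists of a partition of $\{1,\dots,r\}$ and elements $g_i\in G$, taken up to simultaneous right multiplication within each block. On the free $G$-set $G\times\mathbb N$, let $F_\lambda(z_1,\dots,z_r)$ be the indicator of the tuples of the form $z_i=g_iz_B$ for $i\in B$, with arbitrary elements $z_B$. These functions are linearly independent, as one sees by placing distinct blocks in distinct orbits. They span an algebra $\mathcal F_r$.

As a function of one variable, each $F\in\mathcal F_r$ has a constant value $F_\infty$ outside a finite set. Define its sum over that variable to be $F_\infty+\sum_z(F(z)-F_\infty)$. On $F_\lambda$, this operation deletes the variable from $\lambda$. Hence sums over different variables commute, and matrix multiplication defines a category $\Omega$ as in Lemma 4.2. Its generator $Z$ has size $1$ and carries a $G$-action.

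Put $c=X\times_SX'$. Define $\mu_r\in O(c^r)\cong\mathcal A(c^{\otimes r},1)$ by
$$\mu_r\big((x_i,x'_i)_{i\le r}\big)=[\,x_i=x_j\Leftrightarrow x'_i=x'_j\text{ for all }i,j\,]\cdot\prod_{t}\frac{(-1)^{n_t}}{n_t!}.$$
Here $t$ runs over the distinct images of the $x_i$ in $S$, and $n_t$ counts the distinct $x_i$ over $t$. This is a finite case distinction on equalities between coordinates, so it defines a function. It is symmetric and $G$-invariant, and $\mu_0=1$. Writing dots for $r$ further arguments, we have
$$[x=y]\,\mu_{r+2}(\dots,(x,x'),(y,y'))=[x=y][x'=y']\,\mu_{r+1}(\dots,(x,x')),\tag{4.2}$$
$$\sum_{x'}\mu_{r+1}(\dots,(x,x'))=\mu_r(\dots).\tag{4.3}$$
The same identities hold with $X$ and $X'$ interchanged.

Identity (4.2) is immediate. For (4.3), we may assume that the indicator in $\mu_r$ equals one. If $x=x_i$, only $x'=x'_i$ contributes. If $x$ is new and lies over $t$, then $x'$ ranges over the fibre with $n_t$ points removed, which has size $-1-n_t$. Each term is $-\mu_r/(n_t+1)$, so the sum is $\mu_r$.

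Define
$$\chi_r(F_\lambda)=\bigotimes_B\mu_{|B|}\circ\bigotimes_{i\in B}g_i^{-1}.$$
This is well defined by invariance, and it satisfies the hypotheses of Lemma 4.2. Let $\theta\in O(c\times Z)$ correspond to the resulting morphism $a:c\to Z$. We claim that $\theta$ is $G$-invariant and satisfies
$$[x=y]\,\theta(x,x',z)\theta(y,y',z)=[x=y][x'=y']\,\theta(x,x',z),\qquad\sum_{x'}\theta(x,x',z)=1,$$
together with the symmetric identities.

By Lemma 4.2(2), each assertion can be tested against $F_\lambda$ and $r$ further copies of $a$. Only the block containing the last variable matters. Both $ga$ and $ag$ replace $g_{r+1}^{-1}$ by $g_{r+1}^{-1}g$ in that block, so $ga=ag$. For the other assertions, normalize $g_{r+1}=1$. They then become (4.2) and (4.3).

The first identity shows that $\theta$ is idempotent, and that the subset $\Theta$ it cuts out maps monomorphically to $X\times Z$. By the second, $\Theta$ has size $1$ over $X\times Z$. Thus $\Theta\cong X\times Z$, and symmetrically $\Theta\cong X'\times Z$. These isomorphisms are equivariant and lie over $S$. ∎

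**Theorem 4.5.** *Every rigid additive category has a saturated extension.*

*Proof.* We first show that each instance of (S0), (S1) or (S2) can be satisfied in an extension. For (S2), this is Lemma 4.4.

For (S1), apply Lemma 4.3 to $A=S$ and $\mu=\varphi^t$. Then $p=a^t$ is a partial map with $p\eta_W=\varphi$.

For (S0), let $x\in\mathcal A$ and take $A=x\oplus x^\vee\oplus1$. The product pairs the first two summands into the third by evaluation, and is zero otherwise. Let $\mu$ be the projection to the third summand. The components $a_1:x\to W$ and $a_2:x^\vee\to W$ satisfy $\varepsilon m(a_2\otimes a_1)=\mathrm{ev}$. Hence $a_2^ta_1=1_x$.

There are countably many instances. Full faithfulness ensures that a satisfied instance remains satisfied in further extensions; in particular, $\mathrm{Aut}_S(X)$ does not change. A countable union therefore satisfies all instances arising in $\mathcal A$. Repeat this countably many times and take the union. ∎

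## 5. The homotopy category of a saturated category

Throughout this section $\mathcal A$ is saturated. We prove that $\mathrm K^b(\mathcal P)\to\mathrm K^b(\mathcal A)$ is a quotient functor. Condition (S1) lifts individual morphisms. The work lies in lifting them coherently, and for this we use (S2).

**Notation 5.1.** Let $\mathrm{Perf}(\mathcal E)$ denote the compact objects of $\mathrm{Fun}(\mathcal E^{op},\mathrm D(\mathbb Q))$, with the Day tensor product. Let $\mathcal K$ be its quotient by the kernel of the tt-functor to $\mathrm K^b(\mathcal A)$. The induced functor $F:\mathcal K\to\mathrm K^b(\mathcal A)$ is conservative. In particular, $\emptyset=0$ and $S\sqcup T=S\oplus T$ in $\mathcal K$.

Put $M(S)=\hom_{\mathcal K}(1,S)$. Then $F$ gives a natural transformation $M\to O$ of functors from $\mathcal E$ to rational spectra, where $O(S)$ lies in degree zero.

Let $\mathcal R\subseteq\mathcal E$ be the subcategory of *restrictions*, meaning transposes of monomorphisms, and let $U:\mathcal R\to\mathcal K$ be the evident diagram. Each multiplication $m$ is a partial map, and restrictions are multiplicative. So $U$ is a diagram of non-unital algebras.

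**Lemma 5.2.** *The algebra $U$ has a unit $\eta:1\to U$ in $\mathrm{Fun}(\mathcal R,\mathcal K)$. For each $\mathcal A$-set $Z$, there is a homotopy $\eta_{Z\times-}\simeq\eta_Z\otimes\eta$ in this functor category.*

*Proof.* Apply (S1) to the unit function on $S$. Since $F$ is conservative, $1-s$ is invertible in $\mathcal K$. Thus $e=p(1-s)^{-1}w:1\to S$ exists in $\mathcal K$ and lifts the unit of $S$. Multiplication by $e$ is an $S$-linear endomorphism $u$ of $S$ with $F(u)=1$. Hence $u$ is invertible, and $u^{-1}e$ is a unit in the homotopy category of $\mathcal K$. Restrictions preserve these units because they are multiplicative split epimorphisms.

By [Lur17, §5.4.3], the forgetful functor identifies associative algebras in a monoidal $\infty$-category with the non-unital algebras that have a unit up to homotopy, together with the morphisms preserving such units. So $U$ lifts to a diagram of unital algebras, which gives $\eta$.

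Both morphisms in the last assertion are units of the algebra $U(Z\times-)=Z\otimes U$ in the homotopy category of $\mathrm{Fun}(\mathcal R,\mathcal K)$. They therefore agree. ∎

**Construction 5.3.** Define a functor from $\mathcal E$ to spaces by
$$B(S)=\operatorname*{colim}_{X\in\mathcal R^{op}}\mathcal E(X,S).$$
This is the classifying space of the category of partial maps $X\rightharpoonup S$ and restrictions over $S$. Passing to the domain reflects that category onto the groupoid of $\mathcal A$-sets over $S$. Thus
$$B(S)\simeq\bigsqcup_{[X\to S]}B\mathrm{Aut}_S(X).$$

The assignment $n\mapsto B(S\times\{1,\dots,n\})$ is Segal's special $\Gamma$-space for disjoint union [Seg74]. Let $K(S)$ be the rationalization of the associated spectrum. The product of $\mathcal A$-sets makes $K(1)$ a commutative ring spectrum and $K(S)$ a module over it [GGN15]. Multiplication by $[Z]$ is induced by the functor $Z\times-$, naturally in $S$.

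List the $\mathcal A$-sets of size $1$ as $Z_1,Z_2,\dots$, with each isomorphism class occurring infinitely often. Put
$$K'=\operatorname{colim}\big(K\xrightarrow{Z_1}K\xrightarrow{Z_2}\cdots\big).$$
Then $\pi_*K'(S)$ is the localization of $\pi_*K(S)$ at the classes $[Z]$ of size $1$.

**Lemma 5.4.** *There is a natural transformation $\alpha:K'\to M$ that sends the class of $p:X\to S$ to $p\eta_X$.*

*Proof.* By the Yoneda lemma,
$$\mathrm{Map}(B,\Omega^\infty M)=\lim_{X\in\mathcal R}\Omega^\infty M(X)=\mathrm{Map}(1,U).$$
So $\eta$ defines a transformation $B\to\Omega^\infty M$. Naturality for partial maps makes it a map of $\Gamma$-spaces, naturally in $S$. Since $M$ is additive and rational, we obtain $\alpha_0:K\to M$.

The composite of $B\to\Omega^\infty M$ with $Z\times-$ corresponds to $(\varepsilon_Z\otimes1)\eta_{Z\times-}$. By Lemma 5.2 this is $z\eta$, where $z=\varepsilon_Z\eta_Z\in\pi_0M(1)$. Consequently $\alpha_0\circ Z\simeq z\alpha_0$ as natural transformations.

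For $Z=Z_i$ we have $F(z_i)=1$, so $z_i$ is invertible. The maps $(z_1\cdots z_n)^{-1}\alpha_0$ on the successive terms therefore extend over the sequential colimit. ∎

**Proposition 5.5.** *The composite $F\alpha:K'\to O$ is an equivalence.*

*Proof.* On $\pi_0$, the map sends $[X]$ to the size of $X$ over $S$. It is surjective by (S1). For injectivity, suppose $X$ and $X'$ have the same size $\varphi$ over $S$. Choose $Y$ of size $-1-\varphi$ over $S$. Applying (S2) to $X\sqcup Y$ and $X'\sqcup Y$ gives $[Z]([X]-[X'])=0$ for some $Z$ of size $1$. So $[X]=[X']$ in $\pi_0K'(S)$.

It remains to prove that $\pi_nK'(S)=0$ for $n>0$. An action of a group $G$ on $X$ over $S$ gives a map $BG\to B(S)$, and hence a linear map
$$c_X:H_*(G;\mathbb Q)\to\pi_*K(S).$$
The images of these maps span $\pi_nK(S)$. Indeed, the group completion theorem [MS76] says that the homology of the group completion is $H_*(B(S);\mathbb Q)[\pi_0^{-1}]$. Its stabilization map onto $\pi_*K(S)$ is surjective, and in positive degrees it is unchanged by translating components.

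The maps $c_X$ are additive in $X$, and they vanish in positive degrees for trivial actions. By adding a set with trivial action, we may thus assume that $X$ has size $-1$ over $S$. By naturality, we may take $G=\mathrm{Aut}_S(X)$. We show by induction on $n>0$ that $c_X$ vanishes on $H_n(G;\mathbb Q)$ after passing to $K'$.

Let $X_0$ be $X$ with the trivial action. By (S2), choose a $G$-set $Z$ of size $1$ with $Z\times X\cong Z\times X_0$ equivariantly. If $h\in H_n(G;\mathbb Q)$ has coproduct $\sum h'\otimes h''$, then
$$c_{Z\times X}(h)=\sum c_Z(h')\,c_X(h'').$$
By induction, the terms with $0<\deg h''<n$ vanish in $\pi_nK'(S)$. There we obtain
$$[Z]\,c_X(h)+c_Z(h)[X]=c_{Z\times X}(h)=c_{Z\times X_0}(h)=c_Z(h)[X].$$
Since $[Z]$ acts invertibly, $c_X(h)=0$. ∎

**Theorem 5.6.** *If $\mathcal A$ is saturated, then $\mathrm K^b(\mathcal P)\to\mathrm K^b(\mathcal A)$ is a quotient functor.*

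*Proof.* Put $\beta=\alpha(F\alpha)^{-1}:O\to M$. Then $F\beta\simeq1$, and $\beta$ sends the identity of the unit object to the identity.

Exact functors from $\mathrm{Perf}(\mathcal E)$ to spectra are the same as functors from $\mathcal E$ to rational spectra. Those that factor through $\mathcal K$ form a full subcategory, in which $M$ is corepresented by $1$. By the Yoneda lemma, $\beta F\simeq1_M$. Hence $M\simeq O$.

The unit from Lemma 5.2 and the Frobenius relations in $\mathcal E$ make each $S$ self-dual in $\mathcal K$, with evaluation $\varepsilon m$ and coevaluation $\delta\eta$. Therefore
$$\hom_{\mathcal K}(S,T)\simeq M(S\times T)\simeq O(S\times T)=\hom_{\mathrm K^b(\mathcal A)}(S,T).$$
The $\mathcal A$-sets generate $\mathcal K$, so $F$ is fully faithful. Its image is dense by (S0). Thus $\mathrm{Perf}(\mathcal E)\to\mathrm K^b(\mathcal A)$ is a quotient functor.

It now suffices to see that $\mathrm{Perf}(\mathcal E)\to\mathrm K^b(\mathcal P)^\natural$ is a quotient functor. Apply Lemma 2.3 to the functor from the free $\mathbb Q$-linear additive category on $\mathcal E$ to $\mathcal P$. This functor is full, which gives (a).

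For (b), let $f$ be a morphism out of $S$ that vanishes in $\mathcal P$. Decompose $S$ into nonzero subsets $S_i$ on which each partial map occurring in $f$ is total or empty. Refine so that any two total maps with the same target agree everywhere or nowhere on each $S_i$. Let $s:\bigoplus S_i\to S$ have as components the inclusion minus the empty partial map. Then $s\in\Sigma$, and $fs=0$ by the linear independence in Recollection 2.6. ∎

## 6. Global representations of all finite groups

In this section we prove the results of the introduction. We first present an arbitrary rigid rational tt-category by an additive one.

**Proposition 6.1.** *For every countable rigid rational tt-category $\mathcal C$, there are a rigid additive category $\mathcal A$ and a symmetric monoidal quotient functor $\mathrm K^b(\mathcal A)\to\mathcal C^\natural$.*

*Proof.* Let $\mathrm{Cob}$ be the $\infty$-category of oriented one-dimensional cobordisms. By the cobordism hypothesis in dimension one [Lur09, Har12], each $x\in\mathcal C$ determines a symmetric monoidal functor $\mathrm{Cob}\to\mathcal C$. This extends to a functor from $\mathcal B=\mathrm{Fun}(\mathrm{Cob}^{op},\mathrm D(\mathbb Q))$ to $\mathrm{Ind}\,\mathcal C$.

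A cobordism consists of intervals and circles. Hence $\Lambda=\mathrm{End}_{\mathcal B}(1)$ is the free rational $E_\infty$-algebra on $\mathbb Q[BS^1]$. The mapping spectra between representable objects are free $\Lambda$-modules on finite sets of matchings. Base change along the augmentation $\Lambda\to\mathbb Q$ that kills $\mathbb Q[BS^1]$ makes these spectra discrete. So $\mathcal B\otimes_\Lambda\mathbb Q$ is the derived category of modules over an ordinary rigid linear category $\mathcal A_1$, the oriented Brauer category with parameter zero.

The map $\Lambda\to\mathrm{End}_{\mathcal C}(1)$ is determined by a class $t(x)\in\pi_0\mathrm{End}_{\mathcal C}(1)^{BS^1}$. Taking pointwise tensor products of functors on $\mathrm{Cob}$ shows that $t(x\otimes y)=t(x)t(y)$. The class $t(1\oplus\Sigma1)$ comes from $H^0(BS^1;\mathbb Q)$, where it is the Euler characteristic $0$. Hence $t(x\oplus\Sigma x)=0$, and the functor classifying $x\oplus\Sigma x$ factors through $\mathcal A_1$.

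Let $\mathcal A_0$ be the tensor product of countably many copies of $\mathcal A_1$, one for each isomorphism class in $\mathcal C$. We obtain a symmetric monoidal functor $\mathrm D(\mathrm{Mod}\,\mathcal A_0)\to\mathrm{Ind}\,\mathcal C$ whose image generates. Its right adjoint is conservative and preserves colimits, and the projection formula holds by rigidity. By [MNN17, Proposition 5.29], it follows that $\mathrm{Ind}\,\mathcal C$ is the category of modules over the commutative algebra $A$ obtained by applying the right adjoint to $1$.

In characteristic zero, commutative algebras in $\mathrm D(\mathrm{Mod}\,\mathcal A_0)$ and their modules are modelled by strict ones in complexes of $\mathcal A_0$-modules [Lur17, Theorems 4.5.4.7 and 4.3.3.17]. The homology of $A$ is countable, so cell attachment gives a countable cofibrant strict model.

Let $\mathcal A$ consist of the retracts of finite cell $A$-modules with cells $A\otimes\Sigma^nb$, for $b\in\mathcal A_0$, and chain maps between them. These modules are strictly dualizable, so $\mathcal A$ is a rigid additive category. With the sequences that split as graded modules, $\mathcal A$ is a Frobenius exact category. Its stable category is dense in $\mathcal C^\natural$. For a Frobenius category, the quotient of the bounded derived category by the bounded complexes of projectives is the stable category [KV87]. Thus the totalization functor $\mathrm K^b(\mathcal A)\to\mathcal C^\natural$, which is symmetric monoidal, is a quotient functor. ∎

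**Theorem 6.2.** *Every countable rigid rational tt-category $\mathcal C$ is a full tt-subcategory of a rigid category of the form $(\mathrm D(\mathcal G)^c/\mathcal I)^\natural$, with $\mathcal I$ a thick ideal.*

*Proof.* By Proposition 6.1, write $\mathcal C^\natural\simeq(\mathrm K^b(\mathcal A)/\mathcal J)^\natural$. Choose a saturated extension $\mathcal A\subseteq\mathcal A'$ by Theorem 4.5. Let $\mathcal J'$ be the thick ideal of $\mathrm K^b(\mathcal A')$ generated by $\mathcal J$. By Lemma 2.4, $\mathcal C$ embeds fully faithfully into the rigid category $\mathcal C'=(\mathrm K^b(\mathcal A')/\mathcal J')^\natural$.

Let $\mathcal P'$ be the linear category of $\mathcal A'$-sets. Theorems 3.3 and 5.6 give symmetric monoidal quotient functors
$$\mathrm D(\mathcal G)^c\longrightarrow\mathrm K^b(\mathcal P')^\natural\longrightarrow\mathrm K^b(\mathcal A')^\natural\longrightarrow\mathcal C'.$$
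Take $\mathcal I$ to be the kernel of the composite. ∎

**Corollary 6.3.** *Theorem 1.2 holds.*

*Proof.* Send a thick ideal of $\mathcal C$ to the ideal it generates in $\mathcal C'$, and then to the preimage in $\mathrm D(\mathcal G)^c$. This is an embedding of posets by Lemma 2.4.

The space $\mathrm{Spc}(\mathcal C')$ consists of the primes containing $\mathcal I$ [Bal05]. A faithful tt-functor out of a rigid category induces a surjection on spectra [Bal18]. Here the fibres are even connected, by [San25].

For the last assertion, apply Theorem 6.2 to the perfect modules over the given ring. ∎

**Corollary 6.4.** *Theorem 1.3 holds.*

*Proof.* Apply Theorem 6.2 to $\mathrm{Perf}(\mathbb Q[x])$ and extend scalars to $k$. Scalar extension preserves quotient functors, full embeddings and rigidity. So a rigid quotient of $\mathrm D(\mathcal G;k)^c$, after idempotent completion, contains $\mathrm{Perf}(k[x])$ as a full tt-subcategory. Its spectrum maps onto $\mathbb A^1_k$ as in Corollary 6.3.

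Thus $\mathrm{Spc}(\mathrm D(\mathcal G;k)^c)$ has at least $|k|$ points. For $k=\mathbb Q$ it has at most $2^{\aleph_0}$ points, since the category is countable. ∎

Next we transport a familiar smashing ideal over a valuation ring [BŠ17].

**Corollary 6.5.** *The category $\mathrm D(\mathcal G)$ has a smashing ideal that is not compactly generated.*

*Proof.* Let $V$ be the union of the rings $\mathbb Q[t^{1/n}]_{(t^{1/n})}$. Its maximal ideal $\mathfrak m$ is flat and idempotent. By Theorem 6.2, $\mathrm D(V)$ is a full tensor subcategory of a rigidly-compactly generated finite localization $\mathcal T$ of $\mathrm D(\mathcal G)$. The kernel $\mathcal L$ of $V/\mathfrak m\otimes-$ on $\mathcal T$ is a smashing ideal.

Let $y\in\mathcal L$ be compact. Since $V/\mathfrak m=\operatorname{colim}V/t^{1/n}$, the map $y\to y\otimes V/t^{1/n}$ vanishes for some $n$. Hence $t$ acts invertibly on $y$. But $t$ does not act invertibly on $\mathfrak m/t\mathfrak m\in\mathcal L$. So $\mathcal L$ is not compactly generated.

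The preimage of $\mathcal L$ in $\mathrm D(\mathcal G)$ is smashing. It is not compactly generated, because the localization preserves coproducts and compact objects. ∎

Our construction uses duals throughout, and it uses infinitely many non-abelian simple groups. We close by asking whether either is needed.

**Question 6.6.** Does Theorem 6.2 hold for non-rigid $\mathcal C$, with the rigidity of the quotient omitted? Does it hold with $\mathcal G$ replaced by the family of finite solvable groups?
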